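# A short proof of minimality for sublinearly Morse boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qing and Zalloum proved that a group acting geometrically on a CAT(0) space acts minimally on its κ-Morse boundary, provided the boundary has at least three points. We prove this from the definition of the boundary, using only nearest points, the triangle inequality and a count of orbit points. The proof works in every proper geodesic space. The same lemmas give their north–south theorem and their compactness criterion.

## 1. Introduction

**Theorem.** *Let $G$ act properly and cocompactly by isometries on a proper geodesic space $X$. If $\partial_\kappa X$ has at least three points, then every $G$-orbit in $\partial_\kappa X$ is dense.*

The conclusion is trivial for a boundary with at most one point. It can fail for two points, as $\mathbb Z$ acting on $\mathbb R$ shows.

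### Previous results

For CAT(0) spaces this is the main theorem of Qing and Zalloum [QZ, Theorem 3.3]. Garcia, Qing and Vest [GQV] extended it to all finitely generated groups, which is the strongest result I know. Earlier analogues for the contracting and Morse boundaries are due to Murray [M], Cashen and Mackay [CM], and Liu [L].

The proof in [QZ] has five steps.

1. Exclude a global fixed point using Hamenstädt's minimality theorem for the visual boundary [H]. This requires a rank-one isometry, whose existence is a further theorem [Z].
2. Join two points of an orbit by a geodesic line, using Zalloum's visibility theorem [Z].
3. Use CAT(0) angles to join initial segments of a target ray to translates of that line.
4. Bound the Morse gauges of the resulting rays uniformly.
5. Transfer the estimates from these rays to all quasi-geodesics in their classes, as the topology requires.

### What is new

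The statement is known. The contribution is a proof that replaces these five steps by two short arguments.

* **Steps 2–5 are replaced by a contrapositive (Lemma 3).** Suppose $go$ is near a ray $b$, but $g\mathbf a$ is not near the class of $b$. A single quasi-geodesic witnesses this. Cutting it at its nearest point to $go$ shows that $g^{-1}o$ is sublinearly close to the ray $a$. For $go$ far from $o$, this cannot hold for two different classes $\mathbf a$. No line is needed, and no new Morse gauge is estimated.
* **Step 1 is replaced by a count (Lemma 5).** A fixed point lets us inject a large ball of $G$ into six smaller balls. Three boundary points let us pack seven such balls into it.

Thus no rank-one theory, visibility theorem or curvature hypothesis is used, and the generality of [GQV] costs nothing extra. The step-by-step comparison above is with [QZ]; I have not made one with the proof in [GQV].

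Several ingredients are borrowed. Pushing two boundary points along a target ray is the classical strategy, also used in [QZ]. Viewing $g^{-1}o$ as a repelling direction is familiar from convergence groups; compare [M]. Lemma 1 is [QR, Lemma 2.5], and [QZ] use the same cut in their step 4. We reprove it here.

Section 3 is the entire proof. Section 4 contains two by-products and is not needed for the theorem.

## 2. Definitions

We import only the construction of the boundary, from [QR] for CAT(0) spaces and from [QRT, §§3–4] in general.

Fix $o\in X$. Write $|x|=d(o,x)$ and $|g|=|go|$, so that $|g^{-1}|=|g|$. By cocompactness, there is a constant $C$ such that every point of $X$ is within $C$ of $Go$. By properness,
$$V(t)=\#\{g\in G:|g|\le t\}$$
is finite. For every $h\in G$, exactly $V(t)$ elements $g$ satisfy $d(go,ho)\le t$.

The function $\kappa:[0,\infty)\to[1,\infty)$ is nondecreasing and concave, with $\kappa(t)/t\to0$. Put
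$$N(Z,M)=\{x\in X: d(x,Z)\le M\kappa(|x|)\}.$$

A *$(q,Q)$-quasi-geodesic* is a continuous path $\alpha$ with
$$|s-t|/q-Q\le d(\alpha(s),\alpha(t))\le q|s-t|+Q.$$
It is a *$(q,Q)$-ray* if it is defined on $[0,\infty)$ and starts at $o$. The first point of a ray $\alpha$ at distance $r$ from $o$ is denoted $\alpha_r$. The initial segment ending there is $\alpha|_r$.

**Points.** The points of $\partial_\kappa X$ are the classes of κ-Morse rays. Two rays are equivalent if each lies in some neighbourhood $N(\cdot,M)$ of the other. Each class $\mathbf a$ contains a κ-Morse geodesic ray. We fix one and call it $a$, and likewise for other letters.

The ray $a$ has a gauge $m_a(q,Q)\ge\max(q,Q)$. Call a pair $(q,Q)$ *$(a,r)$-small* if $m_a(q,Q)\le r/(2\kappa(r))$. This implies $q,Q\le r$. The κ-Morse property has two standard equivalent forms, and as in [QZ] we use one gauge for both.

* **(M1)** For every $r>0$ and every sublinear function $\kappa'$, there is $R$ with the following property. If $(q,Q)$ is $(a,r)$-small and $\alpha$ is a $(q,Q)$-ray with $d(\alpha_R,a)\le\kappa'(R)$, then $\alpha|_r\subset N(a,m_a(q,Q))$.
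* **(M2)** Every $(q,Q)$-quasi-geodesic segment with endpoints on $a$ lies in $N(a,m_a(q,Q))$.

Taking $\kappa'$ to be a multiple of $\kappa$ in (M1) and letting $r\to\infty$ gives:

* **(M3)** Every $(q,Q)$-ray in $\mathbf a$ lies in $N(a,m_a(q,Q))$.

**Topology.** A neighbourhood basis at $\mathbf a$ is given by the sets $U(\mathbf a,r)$ for $r\ge1$. A class belongs to $U(\mathbf a,r)$ if, for every $(a,r)$-small pair $(q,Q)$, every $(q,Q)$-ray $\alpha$ in that class satisfies
$$\alpha|_r\subset N(a,m_a(q,Q)).$$

(In [QZ], smallness is written with the gauge of $\alpha$. The set so defined contains our $U(\mathbf a,r')$ for large $r'$, because the displayed inclusion is automatic when $m_a(q,Q)\ge r$. So the theorem holds under either reading.)

**Action.** If $\alpha$ and $\beta$ are rays and $g\alpha$ eventually coincides with $\beta$, up to a shift of parameter, then $\alpha\in\mathbf a$ if and only if $\beta\in g\mathbf a$.

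Finally, for every geodesic ray $a$ and every point $x$,
$$d\big(x,a(|x|)\big)\le 2\,d(x,a).\tag{1}$$
Indeed, if $a(s)$ is nearest to $x$, then $s$ differs from $|x|$ by at most $d(x,a)$.

## 3. Proof of the theorem

**Lemma 1 (cutting).** *Let $\alpha:[0,\infty)\to X$ be a $(q,Q)$-quasi-geodesic, and let $y=\alpha(t)$ be a point of $\alpha$ nearest to $p\in X$. Then the* head *$\alpha[0,t]\cup[y,p]$ and the* tail *$[p,y]\cup\alpha[t,\infty)$ are $(3q,Q)$-quasi-geodesics.*

*Proof.* It suffices to consider points $u\in[p,y]$ and $v=\alpha(s)$. Their parameters differ by $L=d(u,y)+|s-t|$, and clearly $d(u,v)\le qL+Q$. Since $y$ is also nearest to $u$, we have $d(u,y)\le d(u,v)$, and so $d(y,v)\le2d(u,v)$. Hence $L\le 3q\,d(u,v)+qQ$. ∎

**Lemma 2.** *If $\mathbf a\ne\mathbf b$, there is $D$ such that $d(a(t),b)\ge t-D$ for all $t$. Consequently $N(a,M)\cap N(b,M)$ is bounded for every $M$.*

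*Proof.* Some point $b(D)$ lies outside $N(a,m_a(3,0))$, since otherwise (1) gives $\mathbf a=\mathbf b$. Cut $b$ at a point $y$ nearest to $a(t)$. The head has both endpoints on $a$, so by (M2) it misses $b(D)$. Thus $|y|<D$, and
$$d(a(t),b)=d(a(t),y)\ge t-D.$$
If $x\in N(a,M)\cap N(b,M)$, then (1) gives $|x|-D\le d(a(|x|),b)\le3M\kappa(|x|)$. This bounds $|x|$. ∎

**Lemma 3.** *Given $\mathbf b$, $r\ge1$ and $K\ge0$, there is $R$ with the following property. Whenever $g\in G$ and $\mathbf a\in\partial_\kappa X$ satisfy $d(go,b)\le K$ and $g\mathbf a\notin U(\mathbf b,r)$:*

1. *the class $\mathbf a$ contains a $(3r,r)$-ray that begins with a geodesic $[o,z]$, where $d(z,g^{-1}o)\le R$;*
2. *$g^{-1}o\in N\big(a,\,R+m_a(3r,r)\big)$.*

*Proof.* Let $M=m_b(3r,r+2K)$, and take $R$ from (M1) for $b$, $r$ and $\kappa'=M\kappa$.

Since $g\mathbf a\notin U(\mathbf b,r)$, some ray $\alpha\in g\mathbf a$ with $(b,r)$-small constants violates the conclusion of (M1). So $\alpha$ is an $(r,r)$-ray and $\alpha_R\notin N(b,M)$. Cut $\alpha$ at a point $y$ nearest to $go$.

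Prolong the head by a segment of length at most $K$ from $go$ to $b$. The result is a $(3r,r+2K)$-quasi-geodesic with endpoints on $b$, so by (M2) it misses $\alpha_R$. Hence $y$ comes before $\alpha_R$, and $|y|<R$.

Translate the tail by $g^{-1}$. The result is a $(3r,r)$-ray in $\mathbf a$ that begins with $[o,z]$, where $z=g^{-1}y$. As $d(z,g^{-1}o)=|y|<R$, this proves part 1.

Since $o$ lies on $\alpha$, we have $|z|=d(go,y)\le|g|$. So (M3) gives $d(g^{-1}o,a)\le R+m_a(3r,r)\kappa(|g|)$, which proves part 2. ∎

**Lemma 4.** *Every orbit with at least two points is dense.*

*Proof.* Let $\mathbf a\ne\mathbf a'$ lie in an orbit that misses some $U(\mathbf b,r)$. Choose $g_n$ with $d(g_no,b(n))\le C$. By Lemma 3, the unbounded sequence $g_n^{-1}o$ lies in $N(a,M)\cap N(a',M)$ for a fixed $M$. This contradicts Lemma 2. ∎

**Lemma 5.** *Suppose $G$ fixes a point $\mathbf a\in\partial_\kappa X$. Then, for all large $n$, there are no seven points within $48n$ of $o$ that are pairwise at least $23n$ apart.*

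*Proof.* Let $|g|\le60n$. Cut the geodesic $ga$ at a point $y$ nearest to $o$. The tail is a $(3,0)$-ray in $g\mathbf a=\mathbf a$. It contains $x=ga(120n)$, because $d(go,y)\le|g|+|y|\le2|g|\le120n$.

We have $60n\le|x|\le180n$. So, by (M3) and (1), $x$ is within $10n+2m_a(3,0)\kappa(180n)$ of one of the six points
$$a(70n),\ a(90n),\ \dots,\ a(170n).$$
Independently of $g$, choose orbit points $k_1o,\dots,k_6o$ within $C$ of these six points, and $ko$ within $C$ of $a(120n)$. Then $d(gko,x)\le C$. So, for large $n$, some $i$ satisfies
$$d(gko,k_io)\le10n+2m_a(3,0)\kappa(180n)+2C\le11n.$$
The map $g\mapsto gk$ is injective, and therefore
$$V(60n)\le6\,V(11n).$$

Now suppose that seven points as in the statement exist, and choose orbit points $h_1o,\dots,h_7o$ within $C$ of them. For $n>2C$, the seven sets $\{g:d(go,h_io)\le11n\}$ are disjoint and lie in $\{g:|g|\le60n\}$. Thus
$$7\,V(11n)\le V(60n).$$
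Since $0<V(11n)<\infty$, this is a contradiction. ∎

**Proof of the theorem.** Let $\mathbf c_1,\mathbf c_2,\mathbf c_3$ be distinct boundary points. By Lemma 2, for large $n$ the seven points
$$o,\qquad c_i(24n),\qquad c_i(48n)\qquad(i=1,2,3)$$
are pairwise at least $23n$ apart. By Lemma 5, $G$ has no fixed point. By Lemma 4, every orbit is dense. ∎

*Remark.* Properness of the action is used only in Lemma 5, and it cannot be dropped. The maps $z\mapsto\lambda z+\mu$, with $\lambda>0$ and $\mu\in\mathbb R$, act transitively on the hyperbolic upper half-plane and fix $\infty$.

## 4. Two by-products

### North–south dynamics

**Proposition 6.** *Let $\mathbf b,\mathbf c\in\partial_\kappa X$. Suppose $|g_n|\to\infty$, $d(g_no,b)\le K$ and $d(g_n^{-1}o,c)\le K$. Then, for every compact $E\subset\partial_\kappa X\setminus\{\mathbf c\}$ and every $r\ge1$, we have $g_nE\subset U(\mathbf b,r)$ for all large $n$.*

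For a contracting element $g$ of a CAT(0) group, take $g_n=g^n$, $\mathbf b=g^{+\infty}$ and $\mathbf c=g^{-\infty}$. This gives the north–south theorem of [QZ].

*Proof.* Take $R$ from Lemma 3. Fix $\mathbf a\in E$ and put
$$M=\max\{m_a(3r,r),\ m_c(1,2R+2K)\}.$$
Using Lemma 2, choose $s$ so large that $(3r,r)$ is $(a,s)$-small and $N(a,M)\cap N(c,M)$ contains no point at distance $s$ from $o$. We claim that
$$g_nU(\mathbf a,s)\subset U(\mathbf b,r)\qquad\text{whenever }|g_n|\ge s+R.$$
The proposition follows, since finitely many such neighbourhoods $U(\mathbf a,s)$ cover $E$.

Suppose the claim fails. By Lemma 3, some class in $U(\mathbf a,s)$ contains a $(3r,r)$-ray $\gamma$ beginning with $[o,z]$, where $d(z,g_n^{-1}o)\le R$. The definition of $U(\mathbf a,s)$ gives $\gamma_s\in N(a,M)$.

Since $|z|\ge s$, the point $\gamma_s$ lies on $[o,z]$. Since $d(z,c)\le R+K$, this segment extends to a $(1,2R+2K)$-quasi-geodesic with endpoints on $c$. By (M2), $\gamma_s\in N(c,M)$. This contradicts the choice of $s$. ∎

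### Compactness

**Proposition 7** ([QZ]). *Suppose also that $X$ is CAT(0) and $\partial_\kappa X\neq\emptyset$. The following are equivalent:*

* *(i) every geodesic ray is κ-contracting;*
* *(ii) every geodesic ray is strongly contracting;*
* *(iii) $\partial_\kappa X$ is compact;*
* *(iv) $X$ is hyperbolic.*

Besides convexity of the CAT(0) metric and standard facts about hyperbolic spaces, we use two published results:

* A proper cocompact CAT(0) space that is not hyperbolic contains an isometrically embedded Euclidean plane [BH, III.H.1.5].
* In a proper CAT(0) space, a geodesic ray is κ-contracting if and only if it is κ-Morse [QR, Theorem 3.8]. Strong contraction is the case $\kappa=1$.

The final limiting argument follows [QZ], but needs no rank-one isometry.

*Proof.* Suppose $X$ is hyperbolic. Then every geodesic ray is strongly contracting, so (i) and (ii) hold. Thus $\partial_\kappa X$ equals the compact visual boundary as a set. For (iii), it suffices to show that the identity map from the visual boundary is continuous.

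Fix $\mathbf b$ and $r$. By the Morse lemma there is $H$ such that every $(r,r)$-ray $\alpha$, in any class $\mathbf a$, lies within $H$ of $a$. Take $R$ from (M1) for $b$, $r$ and $\kappa'\equiv2H+1$. If $d(a(R),b(R))<1$, then (1) gives $d(\alpha_R,b)\le2H+1$ for all such $\alpha$. Hence $\mathbf a\in U(\mathbf b,r)$, which proves continuity.

Now suppose $X$ is not hyperbolic. Let $F$ be a flat plane, and let $c$ be the geodesic ray from $o$ asymptotic to a half-line in $F$. Erect right isosceles triangles in $F$ whose hypotenuses are initial segments of this half-line. Their legs, joined to $c$ by segments of bounded length, are uniform quasi-geodesics that go linearly far from $c$. So $c$ is not κ-Morse, and (i) and (ii) fail.

It remains to refute (iii). Apply Lemma 5 to the centre and vertices of regular hexagons of side $23n$ about a fixed point of $F$. It shows that $G$ fixes no point of $\partial_\kappa X$, so this boundary has at least two points.

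Choose $g_n$ with $d(g_no,c(n))\le C$. After passing to a subsequence, the geodesics $\sigma_n=[o,g_n^{-1}o]$ converge to a ray $\sigma$. Choose $\mathbf a$ with $a\ne\sigma$. There is $T$ such that $d(\sigma_n(T),a(T))\ge1$ for all large $n$. Convexity then gives $d(\sigma_n(s),a(s))\ge s/T-1$.

Put $\delta=d(\sigma_n(s),a(t))$. By (1), $s\le T(2\delta+1)$. Also $t\le s+\delta$, so
$$s+t\le(4T+1)\delta+2T.$$
Translating by $g_n$, we see that $\gamma_n=[o,g_no]\cup g_na$ is a $(4T+1,1)$-ray in $g_n\mathbf a$.

If $\partial_\kappa X$ were compact, the sequence $g_n\mathbf a$ would have a cluster point $\mathbf b$. For each large $r$, we would have $\gamma_n(r)\in N(b,m_b(4T+1,1))$ for infinitely many $n$. Since $\gamma_n(r)\to c(r)$, inequality (1) would give $d(c(r),b(r))=O(\kappa(r))$. Convexity would force $c=b$, although $c$ is not κ-Morse. ∎

The remaining theorem of [QZ], on quasi-Möbius maps, is deduced there from the corresponding theorem for Morse boundaries and the density of Morse directions. That density is a special case of minimality. I claim no further simplification of that deduction.
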